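\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{hipo}[teor]{Hypothesis}
\newtheorem{nota}[teor]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\mH}{\mathcal H}
\newcommand{\lb}{\lambda}
\newcommand{\uu}{\mathfrak u}
\newcommand{\st}{\mathfrak s}

\begin{document}
\title[A universal exponent without a linear law]
{Collision of attractor-repeller pairs for concave quasiperiodic maps:
a universal exponent and a counterexample to the linear law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a quasiperiodic cocycle loses uniform hyperbolicity while its Lyapunov
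exponent stays positive, the minimal angle between its invariant bundles has been
conjectured, after the computations of Haro and de la Llave, to vanish linearly
with the distance $\lb$ to the critical parameter. We prove that this law is false
in general, but that its exponent is universal. Over any Diophantine translation,
the angle is $\lb^{1+o(1)}$ for every strictly monotone family of H\"older
$\mathrm{SL}(2,\R)$-cocycles. The same holds for the distance between attractor
and repeller at every nonsmooth saddle-node bifurcation of strictly concave maps.
On the other hand, for every Diophantine frequency there are Schr\"odinger
cocycles, with a trigonometric polynomial of degree two as potential, for which
the quotient of the angle by $\lb$ tends to infinity.
\end{abstract}
\maketitle

\section{Introduction}
The attractor and the repeller of a quasiperiodically forced scalar system can
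collide without merging: at the bifurcation value they touch over some phases and
stay apart over almost all of them. These nonsmooth saddle-node bifurcations
\cite{anja,herm,nuob} create strange nonchaotic attractors \cite{bjer,jage}, and
they cause critical transitions which are not announced by a vanishing Lyapunov
exponent \cite{refj}. In the projective dynamics of a two-dimensional linear
cocycle, the attractor and the repeller are the unstable and stable bundles, and
the collision is a loss of uniform hyperbolicity with positive Lyapunov exponent.

Let $\lb>0$ be the distance to the bifurcation value, and let $\Delta(\lb)$ be the
minimal distance between the two colliding objects. Haro and de la Llave
\cite{hall} found numerically that $\Delta$ follows a power law whose exponent
does not seem to depend on the model. Their observations led to the conjecture
(see \cite{bjsa,fioh,ohl2}) that these collisions obey the \emph{linear law}
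\begin{equation}\label{1.lin}
 \Delta(\lb)=c\,\lb+o(\lb)\quad\text{as $\lb\downarrow0$, with $0<c<\infty$}\,.
\end{equation}
A weaker form of the conjecture asks only for the \emph{universality of the
exponent},
\begin{equation}\label{1.exp}
 \lim_{\lb\downarrow0}\,\frac{\log\Delta(\lb)}{\log\lb}=1\,.
\end{equation}
Bjerkl\"ov and Saprykina \cite{bjsa} proved the linear law for a particular class
of cocycles. The closest result to ours is due to Ohlson Timoudas \cite{ohl2}, who
proved \eqref{1.lin} at the lowest energy of Schr\"odinger cocycles with one
Diophantine frequency, large coupling, and a $C^2$ potential with a unique
nondegenerate minimum. He also cautioned that his asymptotic laws might depend on
resonances and on the forcing. A forced quadratic map is treated in \cite{ohl1}.
All these works concern special perturbative regimes.

This paper decides both forms of the conjecture for strictly monotone families
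with Diophantine frequency. Property \eqref{1.exp} always holds. It needs only
H\"older dependence on the phase, it allows any number of frequencies, and no
largeness, nondegeneracy or genericity of the forcing is assumed. Property
\eqref{1.lin} is false, even for Schr\"odinger cocycles with the golden mean
frequency and a potential proportional to $(\cos2\pi\theta-\cos2\pi s)^2$.

Our starting point is an idea of Longo, N\'u\~nez and Obaya \cite{lno}. For a
concave differential equation, the convex combinations of an attractor and a
repeller are strict lower solutions. By letting the weight of the combination vary
with time, those authors build a \emph{tracking route}, which certifies that a
given transition does not cause tipping. We read such a certificate in the
opposite direction. A system at distance $\lb$ from the bifurcation cannot admit a
route whose margin is much larger than $\lb$, and this bounds $\Delta(\lb)$ from
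above.

We now describe the contents. Section \ref{2.sec} presents the Schr\"odinger
example, where \eqref{1.lin} holds exactly when the bottom of the spectrum is an
eigenvalue for some phase. Section \ref{3.sec} deals with general concave maps.
Its main result, Theorem \ref{3.teorroute}, uses a tracking route to show that
$\Delta(\lb)\le C\,\ell\,\lb$ if the attractor-repeller distances add up to $1$
along any $\ell$ consecutive iterates.

In Section \ref{4.sec} we assume that the frequency is Diophantine and the
bifurcation nonsmooth. A second use of the convex combinations, now as barriers,
shows that $\ell=\lb^{-o(1)}$. This gives \eqref{1.exp} for concave maps in
Theorem \ref{4.teorexp}, and for monotone families of cocycles in Theorem
\ref{4.teorcoc}, which covers all the gap edges of Schr\"odinger operators with
positive Lyapunov exponent. The strategy of spreading hyperbolicity from one phase
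to a small ball, which every orbit visits soon, appears for Schr\"odinger transfer
matrices in the works of Jitomirskaya with Last \cite{jila} and with Mavi
\cite{jima}.

Section \ref{5.sec} contains the counterexample, Theorem \ref{5.teormain}. We tune
$s$ so that the two wells of the potential resonate at infinitely many scales.
Inductive analyses of resonant wells go back to Sinai \cite{sina} and to
Fr\"ohlich, Spencer and Wittwer \cite{frsw}, and the use of approximate
reflections to exclude eigenvectors at special phases is due to Jitomirskaya and
Simon \cite{jisi}. The new point is that a resonance can be adjusted to leave
behind two new nondegenerate wells at the bottom of the spectrum. The process can
thus be repeated, and it excludes a ground state for all phases at once.

An appendix contains the proofs of two auxiliary estimates. We do not study the
power law for the Lyapunov multipliers which is also reported in \cite{hall}.

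\section{Examples of collision in concave models}\label{2.sec}
Throughout the paper, $\T=\R/\Z$, the vector $\alpha\in\T^k$ generates a minimal
translation, and $\theta_n:=\theta+n\alpha$. The letters $c$ and $C$ denote
positive constants which may change from line to line.

\subsection{Schr\"odinger cocycles at the lowest energy}\label{2.subsch}
Given a H\"older map $v\colon\T^k\to\R$, the operators
\begin{equation}\label{2.op}
 (\mH_\theta\psi)_n=-\psi_{n+1}-\psi_{n-1}+v(\theta_n)\,\psi_n
\end{equation}
on $\ell^2(\Z)$ have a common spectrum, whose minimum we call $E_0$. The
substitution $x_n=\psi_n/\psi_{n-1}$ takes $\mH_\theta\psi=(E_0-\lb)\psi$ to
\begin{equation}\label{2.ric}
 x_{n+1}=v(\theta_n)-E_0+\lb-1/x_n\,,
\end{equation}
whose right-hand side is increasing and concave for $x_n>0$. If $|\lb|\le1$ and
$R>\max|v-E_0|+2$, the positive solutions of \eqref{2.ric} stay in $[1/R,R]$.

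The following facts are classical (see \cite[Chapters 1 and 2]{tesc} and
\cite{herm}). Positive solutions exist if and only if $\lb\ge0$. If $\lb>0$, the
cocycle is uniformly hyperbolic, and the positive solutions $\psi$ are the
nontrivial nonnegative combinations of two of them, $\psi^-$ and $\psi^+$, which
decay at $-\infty$ and at $+\infty$. In this case, the entries of
$(\mH_\theta-E_0+\lb)^{-1}$ are
\begin{equation}\label{2.green}
 \mathcal G_\theta(p,p')=
 \frac{\psi^-_p\,\psi^+_{p'}}{\psi_1^-\psi_0^+-\psi_0^-\psi_1^+}
 \qquad\text{for $p\le p'$}\,.
\end{equation}
So the ratios $a_\lb(\theta_n)$ of $\psi^-$ and $r_\lb(\theta_n)$ of $\psi^+$ are
the greatest and the least positive solutions of \eqref{2.ric}. They are the
slopes of the invariant bundles, and $\Delta(\lb):=\min(a_\lb-r_\lb)$ is
comparable to the minimal angle between these bundles.

\begin{prop}\label{2.propeig}
If $E_0$ is an eigenvalue of some $\mH_\theta$, then \eqref{1.lin} holds.
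Otherwise, $\lim_{\lb\downarrow0}\Delta(\lb)/\lb=\infty$.
\end{prop}
\begin{proof}
By \eqref{2.green}, $1/\mathcal G_\theta(0,0)=(a_\lb-r_\lb)(\theta+\alpha)$.
Hence, if $\mu_\theta$ is the spectral measure of $\mH_\theta$ at the site $0$,
\[
 \frac{\lb}{\Delta(\lb)}=\max_{\theta}\int\frac{\lb}{E-E_0+\lb}\,d\mu_\theta(E)\,.
\]
The integrals are continuous in $\theta$, and they decrease to
$\mu_\theta(\{E_0\})$ as $\lb\downarrow0$. If there is an eigenvector, a shift of
it does not vanish at $0$, and the maximum has a positive limit. If there is none,
the maximum tends to $0$ by Dini's theorem.
\end{proof}

\subsection{A potential with two wells}
Our counterexample will be $v=w_s/\beta$, with $k=1$, $\beta>0$ small, and
\begin{equation}\label{2.w}
 w_s(\theta):=(\cos2\pi\theta-\cos2\pi s)^2\,,\qquad 0<s<1/2\,.
\end{equation}
This is an even trigonometric polynomial of degree two, with leading Fourier
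coefficient $1/4$ and two wells at $\pm s$. By Herman's inequality \cite{herm},
the Lyapunov exponent is at least the logarithm of the modulus of the leading
coefficient of $v$. So it is at least $\log(1/(4\beta))$ at every energy.

The following model, which serves only as motivation here, explains the choice. If
an orbit visits both wells, their interaction is described in suitable units by
\[
 \begin{pmatrix}T^2-ST&-1\\-1&T^2+ST\end{pmatrix},
\]
where $T$ is the phase and $S$ measures the detuning of $s$. For $S=2$, the lowest
eigenvalue has two nondegenerate minima, at $T=\pm\sqrt3/2$, and at each of them
the two components of the eigenvector are comparable. So the ground state has
spread over two places, and there are again two wells.

\section{General results for concave and coercive quasiperiodic maps}\label{3.sec}
Let $K=[x_-,x_+]$ be a compact interval. We consider the difference equations
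\begin{equation}\label{3.ecu}
 x_{n+1}=F_\lb(\theta_n,x_n)\,,\qquad|\lb|\le\lb_1\,,
\end{equation}
where $F_\lb\colon\T^k\times K\to\R$. A \emph{bounded solution} is a solution
$(x_n)_{n\in\Z}$ with values in $K$. A \emph{lower solution} is a sequence
$(b_n)_{n\in\Z}$ in $K$ with $b_{n+1}\le F_\lb(\theta_n,b_n)$. Writing $F'_\lb$
for the derivative with respect to $x$, we assume that, for some $C_0\ge1$ and
$h\in(0,1]$:
\begin{itemize}
\item[\bf f1] $F_\lb$ is $C^2$ in $x$, with $1/C_0\le F'_\lb\le C_0$;
\item[\bf f2] (strict concavity) $-C_0\le F''_\lb\le-1/C_0$;
\item[\bf f3] (coercivity) $F_\lb(\theta,x_\pm)<x_\pm$;
\item[\bf f4] $|F_\lb(\theta,x)-F_\lb(\bar\theta,x)|\le C_0|\theta-\bar\theta|^h$;
\item[\bf f5] $(\mu-\lb)/C_0\le F_\mu-F_\lb\le C_0\,(\mu-\lb)$ if $\lb<\mu$;
\item[\bf f6] there are bounded solutions for $\lb=0$, and none for $\lb<0$.
\end{itemize}
Condition {\bf f6} places the bifurcation at $\lb=0$, and it is not needed in the
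next two lemmas. Equation \eqref{2.ric} satisfies {\bf f1}-{\bf f6} on $[1/R,R]$.

\subsection{The extremal solutions and their convex combinations}
The first lemma is a standard part of the theory of \cite{anja,nuob}.

\begin{lema}\label{3.lemaar}
Assume that \eqref{3.ecu}$_\lb$ has a lower solution for some $\theta$. Then,
\begin{itemize}
\item[\rm(i)] there are Borel maps $r_\lb\le a_\lb$ such that, for every $\theta$,
the sequences $r_\lb(\theta_n)$ and $a_\lb(\theta_n)$ are bounded solutions, and
every lower solution lies between them.
\item[\rm(ii)] If $\mu>\lb$, then $a_\mu$ and $r_\mu$ exist, and
$a_\mu-r_\mu\ge(\mu-\lb)/C_0$.
\end{itemize}
\end{lema}
\begin{proof}
(i) By minimality and compactness, there is a lower solution $(b_n)$ for every
$\theta$. By {\bf f1} and {\bf f3}, the solution with value $x_+$ at time $-j$
stays in $[b_n,x_+]$ for $n\ge-j$, and it decreases as $j$ grows. Since
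$F_\lb(\theta_n,x_-)<x_-\le b_{n+1}\le F_\lb(\theta_n,b_n)$, the solution with
value $x_-$ at time $j$ can be continued backwards within $[x_-,b_n]$, and it
increases with $j$. The two limits define $a_\lb$ and $r_\lb$.

(ii) A bounded solution $(x_n)$ for $\lb$ is a lower solution for $\mu$. Hence
$r_\mu(\theta_1)\le x_1$ and
$a_\mu(\theta_1)\ge F_\mu(\theta,x_0)\ge x_1+(\mu-\lb)/C_0$.
\end{proof}

We define $d_\lb:=a_\lb-r_\lb$ and $\Delta(\lb):=\inf d_\lb$. Under {\bf f6},
\begin{equation}\label{3.low}
 \Delta(\lb)\ge\lb/C_0\qquad\text{for $\lb\ge0$}\,.
\end{equation}
When $\lb$ and $\theta$ are fixed, we write $d_n:=d_\lb(\theta_n)$ and, as in
\cite{lno},
\[
 b^\nu_n:=\nu\,a_\lb(\theta_n)+(1-\nu)\,r_\lb(\theta_n)\qquad\text{for $\nu\in\R$}\,.
\]
We also set $\nu_*:=1/(4C_0^2)$ and $c_1:=\nu_*^2$. Note that
$d_n/C_0\le d_{n+1}\le C_0\,d_n$.

\begin{lema}\label{3.lemab}
Assume that $d_n>0$. Then,
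\begin{itemize}
\item[\rm(i)] $F_\lb(\theta_n,b_n^\nu)\ge b_{n+1}^\nu+c_1d_nd_{n+1}$ for
$\nu\in[\nu_*,1-\nu_*]$.
\item[\rm(ii)] The difference $F'_\lb(\theta_n,x)-d_{n+1}/d_n$ is at least
$d_n/(4C_0)$ if $x\le b_n^{\nu_*}$, and at most $-d_n/(4C_0)$ if
$x\ge b_n^{1-\nu_*}$.
\end{itemize}
\end{lema}
\begin{proof}
By {\bf f2}, $F_\lb(\theta_n,b_n^\nu)-b_{n+1}^\nu\ge\nu(1-\nu)\,d_n^2/(2C_0)$,
which gives (i). The quotient $d_{n+1}/d_n$ is the mean of $F'_\lb$ on
$[b_n^0,b_n^1]$, so it is at most $F'_\lb(\theta_n,b_n^0)-d_n/(2C_0)$. If
$x\le b_n^{\nu_*}$, then
$F'_\lb(\theta_n,x)\ge F'_\lb(\theta_n,b_n^0)-C_0\nu_*d_n$. This proves the first
half of (ii), and the second half is symmetric.
\end{proof}

\subsection{An upper bound from a tracking route}
The margin in Lemma \ref{3.lemab}(i) is very small where the attractor and the
repeller are close. We redistribute it, by raising the weight $\nu$ where they are
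far apart and lowering it elsewhere.

\begin{teor}\label{3.teorroute}
Let $\lb>0$ and $\ell\in\N$ satisfy $\sum_{n=0}^{\ell-1}d_\lb(\theta_n)\ge1$ for
all $\theta$. Then $\Delta(\lb)\le(C_0/c_1)\,\ell\,\lb$.
\end{teor}
\begin{proof}
We fix $\theta$ and split $\Z$ into blocks of $\ell$ consecutive integers. If $n$
lies in a block on which the $d_j$ add up to $D\ge1$, we set
\[
 \nu_{n+1}-\nu_n:=c_1\,(d_n/D-1/\ell)\le c_1d_n-c_1/\ell\,.
\]
These increments add up to $0$ on each block. So we can take $\nu_n=1/2$ at the
first point of every block, and then $|\nu_n-1/2|\le c_1\le1/16$ for all $n$. By
Lemma \ref{3.lemab}(i),
\[
 F_\lb(\theta_n,b_n^{\nu_n})-b_{n+1}^{\nu_{n+1}}
 \ge(\nu_n+c_1d_n-\nu_{n+1})\,d_{n+1}\ge c_1\Delta(\lb)/\ell\,.
\]
By {\bf f5}, $(b_n^{\nu_n})$ is a lower solution for the parameter
$\max\{\lb-c_1\Delta(\lb)/(C_0\ell),-\lb_1\}$. Lemma \ref{3.lemaar} and {\bf f6}
force this parameter to be nonnegative.
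\end{proof}

\section{Universality of the exponent under an additional hypothesis}\label{4.sec}
From now on, $\alpha$ is \emph{Diophantine}: for some $c,\tau>0$,
\begin{equation}\label{4.dio}
 \operatorname{dist}(\langle j,\alpha\rangle,\Z)\ge c\,|j|^{-\tau}
 \qquad\text{for all $j\in\Z^k\setminus\{0\}$}\,.
\end{equation}
After enlarging $\tau$, we can assume that it is an integer and that (see Appendix
\ref{appendix})
\begin{equation}\label{4.rec}
 \text{any $C\delta^{-\tau}$ consecutive points $\theta_n$ meet every ball of
 radius $\delta\le1$}\,.
\end{equation}
The next condition says that the bifurcation is nonsmooth.

\begin{hipo}\label{4.hipo}
For $\lb=0$, the inequality $r_\lb<a_\lb$ holds on a set of positive measure.
\end{hipo}

\subsection{Concave maps}
We first transfer the separation along one orbit at the bifurcation value to
nearby phases and parameters. Given $\bar\theta\in\T^k$, we denote by $\bar d_n$
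and $\bar b_n^\nu$ the sequences associated to the parameter $0$ and the phase
$\bar\theta$. We keep $d_n$ for those associated to $\lb$ and $\theta$.

\begin{lema}\label{4.lematrans}
There are $c_2\in(0,1/2)$ and $C_2>0$ with the following property. If
$\zeta\in(0,1)$, $\bar d_n\ge\zeta$ for $0\le n\le N$, $\lb>0$, and
$\lb+|\theta-\bar\theta|^h\le c_2\zeta^2$, then
\[
 \sum_{n=0}^{N-1}\bar d_n\le C_2\Big(\sum_{n=0}^{N-1}d_n+|\log\lb|\Big)\,.
\]
\end{lema}
\begin{proof}
The maps $f_n:=F_\lb(\theta_n,\cdot)$ and $F_0(\bar\theta_n,\cdot)$ differ by at
most $C_0c_2\zeta^2$. Their second derivatives are bounded, so their first
derivatives differ by at most $C\sqrt{c_2}\,\zeta$. If $c_2$ is small, Lemma
\ref{3.lemab} yields, for $0\le n<N$,
\begin{align}
 f_n(\bar b_n^\nu)&\ge\bar b_{n+1}^\nu+c_1\bar d_n\bar d_{n+1}/2
 &&\text{if $\nu\in[\nu_*,1-\nu_*]$}\,,\label{4.bar}\\
 f_n'(x)&\ge\bar d_{n+1}/\bar d_n+\bar d_n/(8C_0)
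 &&\text{if $x\le\bar b_n^{\nu_*}$}\,,\label{4.der1}\\
 f_n'(x)&\le\bar d_{n+1}/\bar d_n-\bar d_n/(8C_0)
 &&\text{if $x\ge\bar b_n^{1-\nu_*}$}\,.\label{4.der2}
\end{align}
We write $x_n:=a_\lb(\theta_n)=\bar b_n^{\,y_n}$, with $y_n\in\R$. By
\eqref{4.bar} and {\bf f1}, each of the conditions $y_n\ge\nu_*$ and
$y_n\ge1-\nu_*$ persists once it holds. Hence $\{0,\ldots,N-1\}$ splits into three
consecutive, possibly empty, intervals $I_1,I_2,I_3$, on which $y_n<\nu_*$,
$\nu_*\le y_n<1-\nu_*$, and $y_n\ge1-\nu_*$, respectively.

On $I_2$, \eqref{4.bar} gives $y_{n+1}\ge y_n+c_1\bar d_n/2$. So
$\sum_{I_2}\bar d_n\le2/c_1+|K|$.

Let $I$ be $I_1$ or $I_3$. By \eqref{4.der1} and \eqref{4.der2}, the numbers
$\log f_n'(x_n)-\log(\bar d_{n+1}/\bar d_n)$ have constant sign on $I$, and
modulus at least $\bar d_n/(8C_0^2)$. By {\bf f1} and {\bf f2}, we also have
$|\log f_n'(x_n)-\log(d_{n+1}/d_n)|\le C_0^2\,d_n$. Therefore,
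\[
 \frac{1}{8C_0^2}\sum_I\bar d_n\le C_0^2\sum_Id_n
 +\Big|\sum_I\log\frac{d_{n+1}}{d_n}\Big|
 +\Big|\sum_I\log\frac{\bar d_{n+1}}{\bar d_n}\Big|\,.
\]
The last two sums telescope. They are bounded by $C|\log\lb|$, since $d_n$ and
$\bar d_n$ belong to $[\lb/C_0,|K|]$ by \eqref{3.low} and $\zeta\ge\lb$.
\end{proof}

\begin{teor}\label{4.teorexp}
Assume {\bf f1}-{\bf f6} and Hypothesis {\rm\ref{4.hipo}}, and let $\eta>0$. Then,
for all small enough $\lb>0$,
\[
 \lb/C_0\le\Delta(\lb)\le\lb^{1-\eta}\,.
\]
In particular, \eqref{1.exp} holds.
\end{teor}
\begin{proof}
The lower bound is \eqref{3.low}. The set $\{r_0<a_0\}$ is invariant, so it has
full measure. By Birkhoff's theorem, for almost every $\bar\theta$, the averages
of $\bar d_n$ tend to $\int(a_0-r_0)>0$. For the same reason $(1/n)\log\bar d_n$
converges, because the increments of $\log\bar d_n$ are the values of a bounded
function along the orbit. Its limit is $0$ by Poincar\'e recurrence. We fix such a
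$\bar\theta$.

Let us take $A$ with $A\int(a_0-r_0)>C_2+1$ and $\xi\in(0,1/2)$, and set
$N:=\lceil A|\log\lb|\rceil$. If $\lb$ is small, then
\[
 \min_{0\le n\le N}\bar d_n\ge\lb^\xi\,,\qquad
 \sum_{n=0}^{N-1}\bar d_n\ge(C_2+1)\,|\log\lb|\,,\qquad
 \lb\le c_2\lb^{2\xi}/2\,.
\]
Lemma \ref{4.lematrans} with $\zeta=\lb^\xi$ shows that
$\sum_{n=0}^{N-1}d_\lb(\theta_n)\ge|\log\lb|/C_2\ge1$ for all $\theta$ in the ball
of center $\bar\theta$ and radius $(c_2\lb^{2\xi}/2)^{1/h}$. By \eqref{4.rec},
Theorem \ref{3.teorroute} applies with some $\ell\le N+C\lb^{-2\xi\tau/h}$. It
remains to choose $\xi$ with $2\xi\tau/h<\eta$.
\end{proof}

\subsection{Monotone families of cocycles}
Let $A_\lb\colon\T^k\to\mathrm{SL}(2,\R)$, for $|\lb|\le\lb_1$, be H\"older in
$\theta$ uniformly in $\lb$, with $\partial_\lb A_\lb(\theta)$ jointly continuous.
The family is \emph{strictly monotone} if, for every $\theta$ and $y\ne0$, the
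direction of $A_\lb(\theta)\,y$ turns with nonzero speed as $\lb$ varies. Recall
that a cocycle is uniformly hyperbolic if and only if the norms of its iterates
grow exponentially, uniformly in $\theta$ \cite{yocc}. In that case its bundles
are H\"older in $\theta$ and $C^1$ in $\lb$.

\begin{teor}\label{4.teorcoc}
Let $(A_\lb)$ be strictly monotone, and uniformly hyperbolic for $\lb>0$. Assume
that $A_0$ is not uniformly hyperbolic and has positive Lyapunov exponent. Then,
for every $\eta>0$, the minimal angle between the invariant bundles lies in
$[c\,\lb,\lb^{1-\eta}]$ for all small enough $\lb>0$.
\end{teor}
\begin{proof}
We will find coordinates in which Theorem \ref{4.teorexp} applies. We orient the
projective line so that the speed is positive, and call $\uu_\lb$ and $\st_\lb$
the unstable and stable directions. Differentiating their invariance equations
expresses $\partial_\lb\uu_\lb$ and $-\partial_\lb\st_\lb$ as convergent series of
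positive terms. So the positively oriented arcs $[\st_\lb,\uu_\lb]$ shrink as
$\lb$ decreases. Let $\chi:=\uu_{\lb_1}$. By monotonicity,
$A_\lb(\theta)\chi(\theta)$ lies in the arc $(\uu_\lb,\chi)$ over $\theta+\alpha$
if $0<\lb<\lb_1$, and $A_0(\theta)\chi(\theta)\ne\chi(\theta+\alpha)$.

We choose an orientation-preserving projective coordinate $x$, H\"older in
$\theta$, in which $\chi(\theta)=\infty$ and
$A_0(\theta)^{-1}\chi(\theta+\alpha)=0$. For small $|\lb|$, the cocycle acts by
\[
 F_\lb(\theta,x)=v_\lb(\theta)-\frac{g_\lb(\theta)}{x-p_\lb(\theta)}\,,
 \qquad|v_\lb|\le C\,,\quad c\le g_\lb\le C\,,\quad|p_\lb|\le C|\lb|\,.
\]
If $\lb>0$, the image of $[\st_\lb,\infty]$ does not contain $\infty$, so
$p_\lb<\st_\lb<\uu_\lb$. The invariance then gives $\uu_\lb\le C$ and
$\st_\lb-p_\lb\ge c$. Hence, if $R$ is large and the range of $\lb$ is reduced,
both directions lie in $K:=[1/R,R]$, and {\bf f1}-{\bf f5} hold.

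A bounded solution above $\uu_\lb$ could not approach $\st_\lb$ in the past, as
uniform hyperbolicity requires. So $a_\lb=\uu_\lb$, and similarly $r_\lb=\st_\lb$.
Thus the minimal angle is comparable to $\Delta(\lb)$.

By compactness, there are bounded solutions for $\lb=0$. If there were any for
some $\lb<0$, Lemma \ref{3.lemaar}(ii) would give $\Delta(0)>0$. By Lemma
\ref{3.lemab}(ii), the products of $F_0'$ along $a_0$ would then decay
exponentially, uniformly in $\theta$, and $A_0$ would be uniformly hyperbolic. So
{\bf f6} holds.

Finally, $A_0$ has two different Oseledets directions for almost every $\theta$.
The forward iterates of the nondegenerate interval $[a_0(\theta),R]$ stay in $K$,
and all its points except at most one approach the orbit of the unstable
direction. By Poincar\'e recurrence, this direction lies in $K$ almost everywhere.
The backward iterates of $[1/R,r_0(\theta)]$ show the same for the stable one. So
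they are two different bounded solutions, and Hypothesis \ref{4.hipo} holds.
\end{proof}

\begin{nota}
The product of two consecutive Schr\"odinger transfer matrices is strictly
monotone in the energy, and $2\alpha$ is Diophantine. So Theorem \ref{4.teorcoc}
applies to \eqref{2.op} at every edge of a spectral gap at which the Lyapunov
exponent is positive.
\end{nota}

\section{Failure of the linear law for trigonometric potentials}\label{5.sec}
In this section $k=1$, $0<\beta\le1/8$, and $v=w_s/\beta$, with $w_s$ given by
\eqref{2.w}. We work with $H_{\theta,s}:=\beta\,\mH_\theta$, that is,
\[
 (H_{\theta,s}\psi)_n=-\beta\,(\psi_{n+1}+\psi_{n-1})+w_s(\theta_n)\,\psi_n\,.
\]
For $\Lambda\subseteq\Z$, we call $H_\Lambda$ the restriction to $\ell^2(\Lambda)$,
and $G_\Lambda:=(H_\Lambda-E)^{-1}$. Unless otherwise stated, constants depend
only on $\alpha$; in particular, they do not depend on $\beta$. The next estimate
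is proved in Appendix \ref{appendix}.

\begin{lema}\label{5.lemadecay}
Let $\Lambda$ be an interval, and assume that $H_\Lambda\ge E+\gamma$ at a real
point $(\theta,E,s)$, with $0<\gamma\le1$. Then, at all complex points within
distance $c\gamma$ of it, $\|G_\Lambda\|\le2/\gamma$ and
\[
 |G_\Lambda(p,p')|\le4\,\gamma^{-2}\,(4\beta)^{\lfloor c|p-p'|^{1/\tau}\rfloor}\,.
\]
\end{lema}

We will use Schur complements: that of
$\left(\begin{smallmatrix}X&U\\U^t&Z\end{smallmatrix}\right)$ on the first block
is $X-UZ^{-1}U^t$. If $Z$ and this complement are positive definite, so is the
whole operator.

\subsection{Resonances and their normal form}
To a large integer $m$ we associate
\[
 N:=m^{2\tau}\,,\qquad\rho:=m^{-3\tau^2}\,,\qquad\gamma:=\rho^3\,.
\]
Let $z\in\T$ satisfy $2z+m\alpha=0$, and let $I:=[z-\rho,z+\rho]$, so that
$I+m\alpha=-I$. Given $\theta$, a site $n$ is \emph{marked} if
$\theta_n\in I\cup(-I)$. The marked sites form pairs $\{n,n+m\}$, with
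$\theta_n=z+t$ and $|t|\le\rho$. We call $t$ the \emph{offset} of the pair. By
\eqref{4.dio}, the return times to $I$ are at least $c\,m^{3\tau}$. So, for large
$m$, different pairs are more than $2N+1$ apart. By minimality, the unmarked sites
form finite intervals.

For the phase $\theta=z+t$, we define
\begin{align*}
 P(t,E,s)&:=w_s(z+t)-E-\beta^2G_{[-N,-1]}(-1,-1)-\beta^2G_{[1,m-1]}(1,1)\,,\\
 Q(t,E,s)&:=\beta^2G_{[1,m-1]}(1,m-1)=\beta^m/\det(H_{[1,m-1]}-E)\,.
\end{align*}
Since $w_s$ is even, the reflection $n\mapsto m-n$ changes $t$ into $-t$. So $Q$
is even in $t$, and the Schur complement of $H_{[-N,m+N]}-E$ on $\{0,m\}$ is
\[
 W(t):=\begin{pmatrix}P(t)&-Q(t)\\-Q(t)&P(-t)\end{pmatrix},
\]
where we omit the arguments $E$ and $s$.

\begin{defi}\label{5.defres}
A real quadruple $(m,z,e,\sigma)$, with $m$ and $z$ as above, is a
\emph{resonance} if:
\begin{itemize}
\item[\bf r1] for every $\theta$, the restriction of $H_{\theta,\sigma}$ to the
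unmarked sites is at least $e+\gamma$;
\item[\bf r2] at $(0,e,\sigma)$ we have $P=P_t=0$ and
$|\det\partial(P,P_t)/\partial(E,s)|\ge1/m$;
\item[\bf r3] $P_{tt}(t,e,\sigma)\ge1/m$ for $|t|\le\rho$.
\end{itemize}
Its \emph{strength} is $q:=Q(0,e,\sigma)>0$.
\end{defi}

Asymptotic notation refers to $m\to\infty$, and it is uniform over $\beta$ and over
all resonances. A quantity is $O(m^{-\infty})$, or $O(q^\infty)$, if for every $j$
its modulus is at most $m^{-j}$, or $q^j$, once $m$ is large enough.

Let us fix a resonance. By {\bf r1}, Lemma \ref{5.lemadecay} and Cauchy's
estimates, $P$ and $Q$ are holomorphic on a $c\gamma$-neighborhood of
$[-\rho,\rho]\times\{(e,\sigma)\}$. On it, their derivatives of order at most
three are $m^{O(1)}$, and $Q=O(m^{-\infty})$. The logarithmic derivatives of $Q$
are traces bounded by $Cm/\gamma$. Hence
\begin{equation}\label{5.Q}
 Q=q\,(1+o(1))\qquad\text{if $|t|,\,|E-e|,\,|s-\sigma|\le\gamma^2$}\,.
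\end{equation}
The equality $P(0,e,\sigma)=0$ means that $e$ is an eigenvalue of $H_{[-N,m-1]}$
for $(\theta,s)=(z,\sigma)$. So $\|H-e\|\le10$, and
$q\ge(\beta/10)^m\ge(4\beta)^{7m}$. Since $N^{1/\tau}=m^2$, we obtain
\begin{equation}\label{5.scales}
 q=O(m^{-\infty})\qquad\text{and}\qquad
 (4\beta)^{\lfloor c(N-1)^{1/\tau}\rfloor}=O(q^\infty)\,.
\end{equation}

Let $\kappa:=P_{tt}/2\ge1/(2m)$ and $M:=-P_E\ge1$, both evaluated at
$(0,e,\sigma)$. The equation $P(0,E,s)=0$ defines a holomorphic map
$E=\hat e(s)$, real for real $s$, on a disc of radius $m^{-O(1)}$ around $\sigma$.
Let $B$ be the derivative of $-P_t(0,\hat e(s),s)$ at $\sigma$. Then $M|B|$ is the
modulus of the determinant in {\bf r2}. Thus $\kappa$, $M$, $|B|$ and their
inverses are $m^{O(1)}$. We introduce the variables $(T,Y,S)$ by
\begin{equation}\label{5.resc}
 t=\sqrt{q/\kappa}\;T\,,\qquad s=\sigma+\sqrt{q\kappa}\;S/B\,,\qquad
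 E=\hat e(s)-q\,Y/M\,.
\end{equation}

\begin{lema}\label{5.lemanormal}
The following properties hold for a resonance with large $m$.
\begin{itemize}
\item[\rm(i)] In the $C^3$ norm on $\{|T|,|Y|,|S|\le10\}$,
\[
 P/q=T^2-ST+Y+o(1)\qquad\text{and}\qquad Q/q=1+o(1)\,.
\]
\item[\rm(ii)] If $Y\in[0,2]$, $S\in[-3,3]$, and $t$ is real with
$10\sqrt{q/\kappa}\le|t|\le\rho$, then $W(t)\ge q$.
\item[\rm(iii)] For $Y$ and $S$ as in {\rm(ii)} and any $\theta$, the Schur
complement of $H_{\theta,s}-E$ on the marked sites is tridiagonal. Its entries
differ by $O(q^\infty)$ from those of $\bigoplus W(t)$, where $t$ runs over the
offsets of the pairs.
\end{itemize}
\end{lema}
\begin{proof}
(i) The map $(t,y,u)\mapsto P(t,\hat e(\sigma+u)-y,\sigma+u)$ vanishes for
$t=y=0$. If $|t|,|u|\le m^{O(1)}\sqrt q$ and $|y|\le m^{O(1)}q$, Taylor's formula
shows that it equals $\kappa t^2-Btu+My$, up to an error $m^{O(1)}q^{3/2}=o(q)$.
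With \eqref{5.Q}, this proves both relations uniformly for complex
$|T|,|Y|,|S|\le20$. Cauchy's estimates give the derivatives.

(ii) The point $(E,s)$ is at distance $O(m^{-\infty})$ from $(e,\sigma)$. So
{\bf r3} gives $P_{tt}\ge1/(2m)$ on $[-\rho,\rho]$. Let $t_1:=10\sqrt{q/\kappa}$.
By (i), $P(\pm t_1)\ge60\,q$ and $\pm P_t(\pm t_1)>0$. Hence
\[
 P(\pm t)\ge60\,q+(|t|-t_1)^2/(4m)\,.
\]
If $|t|\le\gamma^2$, then $|Q(t)|\le2q$ by \eqref{5.Q}. Otherwise the last term is
at least $m^{-O(1)}$, while $Q=O(m^{-\infty})$. In both cases
$P(\pm t)-|Q(t)|\ge q$.

(iii) Only consecutive marked sites interact. The entry joining two different
pairs is $-\beta^2G_\Lambda(p,p')$, where $\Lambda=[p,p']$ is the unmarked interval
between them. The diagonal entries differ from those of $W(t)$ by terms such as
\begin{equation}\label{5.trunc}
 G_\Lambda(-1,-1)-G_{[-N,-1]}(-1,-1)=\beta\,G_{[-N,-1]}(-1,-N)\,G_\Lambda(-N-1,-1)
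\end{equation}
times $\beta^2$, where $\Lambda\supsetneq[-N,-1]$ is an unmarked interval ending at
$-1$. All of them are $O(q^\infty)$, by Lemma \ref{5.lemadecay} and
\eqref{5.scales}.
\end{proof}

\subsection{The inductive step}
Primes now denote the objects associated to a second resonance.

\begin{prop}\label{5.propstep}
There is $m_*=m_*(\alpha)$ with the following property. Given a resonance
$(m,z,e,\sigma)$ with $m\ge m_*$ and a sign $\pm$, there is a resonance
$(m',z',e',\sigma')$ with $m'\ge q^{-2}$ such that the coordinates \eqref{5.resc}
of $(e',\sigma')$ are $(Y,S)=(5/4,\pm2)+o(1)$.
\end{prop}
\begin{proof}
The polynomial in Lemma \ref{5.lemanormal}(i) is invariant under
$(T,S)\mapsto(-T,-S)$, so it suffices to treat the sign $+$.

\emph{Step 1: the new wells.} Let $L:=\lceil q^{-2\tau}\rceil$. By \eqref{4.rec},
there are $m'\in[L,2L]$ and $z'=z+t'$ with $2z'+m'\alpha=0$ and
$|t'-\sqrt{3q/(4\kappa)}|\le Cq^2$. The rescaled value of $t'$ is
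$T'=\sqrt3/2+o(1)$. Note that $\rho'\le q^6$ and $\gamma'\ge q^{O(1)}$.

The function $\Phi:=q^{-2}\det W$ is even in $T$, and in the $C^3$ norm
\[
 \Phi=\Phi^0+o(1)\,,\qquad\text{where }\;\Phi^0:=(T^2+Y)^2-S^2T^2-1\,.
\]
We have $\Phi^0(T,5/4,2)=(T^2-3/4)^2$, and
$\det\partial(\Phi^0,\Phi^0_T)/\partial(Y,S)=-10\sqrt3$ at $(\sqrt3/2,5/4,2)$. The
inverse function theorem provides a real point $(Y^*,S^*)=(5/4,2)+o(1)$ such that
$\Phi=\Phi_T=0$ at $(T',Y^*,S^*)$. Let $(E^*,s^*)$ correspond to it. The function
$\Phi(\cdot,Y^*,S^*)$ is $C^2$-close to $(T^2-3/4)^2$ and has double zeros at
$\pm T'$. So it is at least $c\min_\pm|T\mp T'|^2$ on $[-10,10]$. There, the trace
of $W/q$ is $2(T^2+Y^*)+o(1)$, which is positive and bounded. Therefore, at
$(E^*,s^*)$,
\begin{equation}\label{5.quad}
 W(t)\ge c\,\kappa\min_\pm|t\mp t'|^2\qquad\text{if $|T|\le10$}\,.
\end{equation}

\emph{Step 2: the new gap.} We take $s=s^*$ and any $\theta$. Since $I'\subset I$,
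the sites marked for $(m',z')$ are among the old marked sites. In an old pair with
offset $t$, the first site remains marked if and only if $|t-t'|\le\rho'$, and the
second one if and only if $|t+t'|\le\rho'$. These two cases are incompatible.

Let us delete from each $W(t)$ the site which remains marked, if there is one. If a
site is deleted, the entry left at $E=E^*$ is $q\,(2+\sqrt3+o(1))$, by Lemma
\ref{5.lemanormal}(i). If not, \eqref{5.quad} or Lemma \ref{5.lemanormal}(ii)
applies. In all cases the resulting block is at least $c\,(\rho')^2/m$. Raising
$E$ to $E^*+2\gamma'$ changes it by at most $m^{O(1)}(\rho')^3$, and the errors in
Lemma \ref{5.lemanormal}(iii) are $O(q^\infty)$. Both are $o((\rho')^2/m)$.

Now consider the restriction of $H_{\theta,s^*}-E^*-2\gamma'$ to the new unmarked
sites. Its block on the old unmarked sites is positive definite by {\bf r1}, and
we have just seen that its Schur complement on the remaining sites is positive
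definite. Hence
\begin{equation}\label{5.gap}
 H_{\theta,s^*}\ge E^*+2\gamma'\qquad\text{on the sites unmarked for $(m',z')$}\,.
\end{equation}

\emph{Step 3: the new function $P'$.} The Schur complement of $H_{[-N,m+N]}-E$ on
the single site $0$ can be computed in two ways:
\begin{align*}
 D(t,E,s)&:=w_s(z+t)-E-\beta^2G_{[-N,-1]}(-1,-1)-\beta^2G_{[1,m+N]}(1,1)\\
 &\phantom{:}=\det W(t)/P(-t)\,.
\end{align*}
The second expression shows that $D=D_t=0$ at $(t',E^*,s^*)$. With Lemma
\ref{5.lemanormal}(i) and \eqref{5.resc}, it also gives
\begin{align*}
 D_{tt}(t,E^*,s^*)&=\kappa\Big(\frac{6}{2+\sqrt3}+o(1)\Big)\ge\frac1{2m}
 \qquad\text{for $|t-t'|\le\rho'$}\,,\\
 \Big|\det\frac{\partial(D,D_t)}{\partial(E,s)}(t',E^*,s^*)\Big|
 &=M|B|\Big(\frac{10\sqrt3}{(2+\sqrt3)^2}+o(1)\Big)\ge\frac1m\,.
\end{align*}
The function $P'(u,E,s)$ is obtained from the first expression for $D(t'+u,E,s)$
by enlarging the two intervals to $[-N',-1]$ and $[1,m'-1]$. These are unmarked
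for $(m',z')$ if $|u|\le\rho'$. So \eqref{5.gap}, Lemma \ref{5.lemadecay},
\eqref{5.scales} and identities like \eqref{5.trunc} give
\[
 P'(u,E,s)-D(t'+u,E,s)=O(q^\infty)
\]
on a complex $c\gamma'$-neighborhood of $[-\rho',\rho']\times\{(E^*,s^*)\}$. Since
$\gamma'\ge q^{O(1)}$, Cauchy's estimates show that, on a neighborhood of half the
size, the derivatives up to order three of this difference are $O(q^\infty)$, and
those of $P'$ are $q^{-O(1)}$.

Thus the map $(E,s)\mapsto(P',P'_u)(0,E,s)$ is $O(q^\infty)$ at $(E^*,s^*)$, its
Jacobian determinant there has modulus at least $1/(2m)$, and its $C^2$ norm is
$q^{-O(1)}$ on a ball of radius $q^{O(1)}$. By Newton's method, it has a real zero
$(e',\sigma')$ at distance $O(q^\infty)$ from $(E^*,s^*)$. This displacement
changes all the previous bounds by $O(q^\infty)$. Since $1/m'\le q^2$, conditions
{\bf r1}-{\bf r3} hold for $(m',z',e',\sigma')$.
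\end{proof}

\subsection{The counterexample}
We can now iterate the construction.

\begin{teor}\label{5.teormain}
Let $\alpha\in\T$ be Diophantine, and let $J\subset(0,1/2)$ be a nonempty open
interval. There is $\beta_0\in(0,1/8]$ such that, for every $\beta\in(0,\beta_0)$,
there are uncountably many $s\in J$ for which the operators \eqref{2.op} with
$v=w_s/\beta$ have these properties:
\begin{itemize}
\item[\rm(i)] the Lyapunov exponent at $E_0$ is at least $\log(1/(4\beta))>0$.
\item[\rm(ii)] For no $\theta\in\T$ does $\mH_\theta\psi=E_0\psi$ have a nonzero
solution which tends to $0$ at both $-\infty$ and $+\infty$.
\item[\rm(iii)] $\lim_{\lb\downarrow0}\Delta(\lb)/\lb=\infty$. In particular, the
linear law \eqref{1.lin} fails.
\item[\rm(iv)] $\Delta(\lb)\le C\,\lb\,|\log\lb|^\tau$ for small $\lb>0$, with
$C=C(\alpha,\beta)$.
\end{itemize}
\end{teor}
\begin{proof}
Assertion (i) was noted after \eqref{2.w}, and (iii) follows from (ii) and
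Proposition \ref{2.propeig}. We construct $s$ and prove (ii) and (iv).

\emph{Step 1: the first resonance.} We fix a nondegenerate compact interval
$J_0\subset J$. There are arbitrarily large $m$ such that $2z+m\alpha=0$ for some
$z\in J_0$. Let us set $\beta=0$ for a moment, and $(e,\sigma)=(0,z)$. Then
$P=w_s(z+t)-E$, so $P=P_t=0$ at $(0,0,z)$. At this point, both $P_{tt}$ and the
modulus of the determinant in {\bf r2} equal $8\pi^2\sin^2(2\pi z)$. Moreover,
$w_z\ge c(J_0)\,\rho^2$ outside $I\cup(-I)$. So, if we fix $m\ge m_*$ large enough,
the inequalities in {\bf r1}-{\bf r3} hold with a positive margin. Since $P$ is
analytic in $\beta$ near $0$, the implicit function theorem gives $\beta_0$ and,
for each $\beta\in(0,\beta_0)$, a resonance $(m_0,z_0,e_0,\sigma_0)$ with $m_0=m$,
$z_0=z$ and $|\sigma_0-z|\le1/m$.

\emph{Step 2: the limit.} For any sequence of signs, Proposition \ref{5.propstep}
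produces resonances $(m_j,z_j,e_j,\sigma_j)$, of strengths $q_j$. If $m_0$ is
large, then $m_{j+1}\ge q_j^{-2}\ge2m_j$, and by \eqref{5.resc}
\[
 |(e_{j+1},\sigma_{j+1})-(e_j,\sigma_j)|\le m_j^{O(1)}\sqrt{q_j}\le1/m_j\,.
\]
So $(e_j,\sigma_j)$ converges to a point $(e_\infty,s)$, with $s\in J$. This point
is within $2q_j^2$ of $(e_{j+1},\sigma_{j+1})$. Hence its coordinates
\eqref{5.resc} for the $j$-th resonance are $(5/4,\pm2)+o(1)$, with the $j$-th
sign. In particular, different sequences of signs give different values of $s$,
and Lemma \ref{5.lemanormal} applies to $(e_\infty,s)$ for every $j$.

Let us check that $e_\infty=\beta E_0$. Each $e_j$ is an eigenvalue of a
restriction of $H_{z_j,\sigma_j}$, so $e_\infty\ge\beta E_0$. Conversely, let
$\psi$ have finite support. The phases for which this support contains a site
marked at step $j$ form a set of measure $O(\rho_j)$. So any $\theta$ is a limit of
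phases $\theta^j$ outside these sets, and {\bf r1} gives
$\langle\psi,H_{\theta^j,\sigma_j}\psi\rangle\ge e_j\|\psi\|^2$. Letting
$j\to\infty$, we get $H_{\theta,s}\ge e_\infty$.

\emph{Step 3: proof of} (ii). Suppose that $H_{\theta,s}\psi=e_\infty\psi$, with
$\psi\ne0$ tending to $0$ at both ends. After a shift and a scaling,
$\psi_0=\max|\psi_n|=1$. We work with the $j$-th resonance for large $j$, and drop
the index. On any unmarked interval $\Lambda=[p,p']$,
\begin{equation}\label{5.poisson}
 \psi_i=\beta\,G_\Lambda(i,p)\,\psi_{p-1}+\beta\,G_\Lambda(i,p')\,\psi_{p'+1}
 \qquad\text{for $i\in\Lambda$}\,.
\end{equation}
Hence there is a marked site $n$ with $|n|\le m/4$, since otherwise Lemma
\ref{5.lemadecay} would give $\psi_0=O(m^{-\infty})$. Let $n^*=n\pm m$ be the other
site of its pair, let $t$ be the offset, and write $i^*:=n+n^*-i$. We claim that
\begin{equation}\label{5.refl}
 \psi_0=g\,\psi_n+O(m^{-\infty})\,,\qquad
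 \psi_{0^*}=g^*\psi_{n^*}+O(m^{-\infty})\,,
\end{equation}
where $|g|\le2/\gamma$ and $|g-g^*|\le C|t|/\gamma^2$. If $n=0$, we take $g=g^*=1$.
Otherwise, we apply \eqref{5.poisson} to the interval of $m-1$ sites which is
adjacent to $n$ and contains $0$, and to its image under $i\mapsto i^*$. Both are
unmarked, and their far ends contribute $O(m^{-\infty})$. Since
$\theta_{i^*}=2t-\theta_i$, their potentials differ by $O(|t|)$ after reflection.
The resolvent identity then bounds $g-g^*$, and the claim follows.

In particular, $|\psi_n|\ge\gamma/4$. By \eqref{5.poisson}, the restriction of
$\psi$ to the marked sites is annihilated by the Schur complement. So, by Lemma
\ref{5.lemanormal}(iii), $W(t)$ maps the values of $\psi$ on our pair to a vector
of size $O(q^\infty)$. Lemma \ref{5.lemanormal}(ii) then forces $|T|\le10$. Hence
$t=O(m^{-\infty})$, $|P(\pm t)|\le140\,q$ and $Q(t)=q\,(1+o(1))$. The row of $W(t)$
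corresponding to $n^*$ now gives $|\psi_n|\le150\,|\psi_{n^*}|$. By
\eqref{5.refl},
\[
 |\psi_{0^*}|\ge1/150-o(1)\,,\qquad\text{while}\qquad|0^*|=|n+n^*|\ge m/2\,.
\]
As $j\to\infty$, this contradicts the decay of $\psi$.

\emph{Step 4: proof of} (iv). Here constants may depend on $\beta$. We apply Lemma
\ref{5.lemadecay} with $\Lambda=\Z$ and the gap $\beta\lb$. By \eqref{2.green} and
$\mathcal G_\theta(p,p)\ge1/R$,
\[
 \exp\Big(-R\sum_{n=1}^\ell d_\lb(\theta_n)\Big)
 \le\prod_{n=1}^\ell\frac{r_\lb(\theta_n)}{a_\lb(\theta_n)}
 =\frac{\mathcal G_\theta(0,\ell)^2}
 {\mathcal G_\theta(0,0)\,\mathcal G_\theta(\ell,\ell)}
 \le C\,\lb^{-4}e^{-c\,\ell^{1/\tau}}\,.
\]
So Theorem \ref{3.teorroute} applies with $\ell=\lceil C|\log\lb|^\tau\rceil$.
\end{proof}

\appendix
\section{Proofs of two auxiliary estimates}\label{appendix}
\begin{proof}[Proof of \eqref{4.rec}]
Let $\phi\ge0$ be a rescaled smooth bump of mean one, supported in a given ball of
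radius $\delta$. If $\ell$ consecutive points $\theta_n$ miss the ball, the sum of
$\phi$ over them is $0$. Expanding $\phi$ in Fourier series and using
\eqref{4.dio}, we get
$\ell\le C\sum_{j\ne0}|\hat\phi(j)|\,|j|^\tau\le C\,\delta^{-k-\tau}$. It remains
to replace $\tau$ by $\lceil k+\tau\rceil$.
\end{proof}

\begin{proof}[Proof of Lemma {\rm\ref{5.lemadecay}}]
We begin at the real point. For $l\ge1$, the map
$\theta\mapsto\det(H_{[0,l-1]}-E)$ is a trigonometric polynomial of degree $2l$,
whose leading coefficient has modulus $4^{-l}$. So its maximal modulus is at least
$4^{-l}$. By Bernstein's inequality, its modulus is at least $4^{-l}/2$ on an
interval of radius $1/(8\pi l)$.

Let $p<p'$ and $l:=\lfloor c|p-p'|^{1/\tau}\rfloor$, with $c$ small. If $l\ge1$,
then \eqref{4.rec} provides an interval $\Gamma=[i,i']$ of $l$ sites, with
$p<i\le i'<p'$, such that
\[
 |G_\Gamma(i,i')|=\beta^{l-1}/|\det(H_\Gamma-E)|\le2\,(4\beta)^l/\beta\,.
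\]
With $\Lambda_1:=\Lambda\cap[i,\infty)$, two applications of the resolvent identity
give
\[
 G_\Lambda(p,p')=\beta^2\,G_\Lambda(p,i-1)\,G_\Gamma(i,i')\,G_{\Lambda_1}(i'+1,p')\,.
\]
The first and last factors are at most $1/\gamma$ in modulus. So
$|G_\Lambda(p,p')|\le\gamma^{-2}(4\beta)^l$, a bound which is trivial if $l=0$.

At a complex point within distance $c\gamma$, the operator $H_\Lambda-E$ changes by
a diagonal operator of norm at most $\gamma/2$. This gives the bound $2/\gamma$.
At the real point, $G_\Lambda$ has nonnegative entries, because $H_\Lambda-E$ is
positive definite with nonpositive off-diagonal entries. So the Neumann series of
the perturbed resolvent is dominated, entry by entry, by
$\sum_{j\ge0}(\gamma/2)^jG_\Lambda^{j+1}=(H_\Lambda-E-\gamma/2)^{-1}$. The real
case, with energy $E+\gamma/2$ and gap $\gamma/2$, completes the proof.
\end{proof}

\end{document}
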